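\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Sfour}{\mathrm{S4}}
\newcommand{\Stwo}{\mathrm{S4.2}}
\newcommand{\Sthree}{\mathrm{S4.3}}
\newcommand{\Sfive}{\mathrm{S5}}

\title[Modal bounds for set-theoretic potentialism]{A short proof of the modal bounds for set-theoretic potentialism, with a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamkins and Linnebo that the modal validities of rank, Grothendieck--Zermelo, transitive-set, forcing and countable-transitive-model potentialism lie between S4.2 or S4.3 and S5, and that these bounds are attained. All the upper bounds come from one explicit labeling of a finite directed preorder, with no unravelling, lattices or Boolean algebras. For their sixth system, the countable models of ZFC under the substructure relation, compactness replaces Hamkins's embedding theorem. There one clause of their theorem is false: with parameters, not even S4.2 is valid. We prove a corrected statement.
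\end{abstract}

\maketitle

\noindent
A set-theoretic potentialist regards the universe of sets as always open to enlargement, in height, in width or in both. Each precise version of this idea gives a Kripke model whose worlds are universes of sets, and one may ask which modal principles hold in it. Hamkins and Linnebo~\cite{HL22} study this question for six principal systems, and collect their answers in a table of lower and upper bounds, each asserted to be optimal. The purpose of this article is to give a simpler proof of that result, which appears below as theorem~\ref{main}.

The established method is due to Hamkins and L\"owe~\cite{HL08} and to Hamkins, Leibman and L\"owe~\cite{HLL15}. One simulates a finite countermodel by means of control statements, such as buttons and switches. For S4.2, the countermodel is first unravelled so that its clusters form a lattice or a Boolean algebra, and the pushed buttons then name a cluster by their join. The theories S4.3 and S5 receive separate arguments. Later work, for example \cite{HW20,Wol25,PZ26}, follows the same route.

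Our main observation is that joins are not needed. Assign a button to each cluster of the original countermodel. \emph{If the pushed buttons form a chain, go to its largest member; otherwise go to the top.} This rule proves the upper bounds S4.2, S4.3 and S5 together (section~\ref{tool}). The set theory can be shortened as well (section~\ref{systems}). One elementary forcing lemma, adapted from Friedman, Fuchino and Sakai~\cite{FFS}, serves both for forcing extensions and for countable transitive models, without stationary sets. One argument identifies the worlds that validate S5 with parameters in the three systems converging to $V$. And the embedding theorem of~\cite{Ham13} gives way to compactness. We assume only textbook set theory~\cite{Jech} and the finite frame property of the three modal theories.

One entry of the table cannot be proved, because it is false. It asserts that S4.3 is valid, with parameters, for the countable models of $\ZFC$ under the substructure relation.\footnote{We refer throughout to the text of arXiv:1708.01644.} In \S\ref{countable} we refute this at every world, while proving the rest of that row in a stronger form. The variant systems that \cite{HL22} discusses outside its table are not treated here.

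\section{Potentialist systems and their validities}

Following~\cite{HL22}, a \emph{potentialist system} is a class of $\in$-structures, called \emph{worlds}, with a preorder $\le$ such that $W$ is a substructure of $U$ whenever $W\le U$. Quantifiers range over the current world, $\Box\sigma$ holds at $W$ when $\sigma$ holds at all $U\ge W$, and $\Diamond$ is dual to $\Box$. We write $\cL$ for the sentences of set theory, $\cL^\Diamond$ when modal operators are allowed, and $\cL_W$ and $\cL^\Diamond_W$ when parameters from $W$ are allowed. The background theory is $\ZFC$. When the worlds form a proper class, claims about $\cL^\Diamond$ are schemes.

Let $\Gamma$ be a class of such assertions, closed under Boolean connectives. Then $\Val(W,\Gamma)$ is the set of propositional modal formulas all of whose substitution instances from $\Gamma$ are true at $W$. Enlarging $\Gamma$ can only shrink this set.

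The theories S4.2, S4.3 and S5 are sound, respectively, for directed preorders, linear preorders and single clusters, and each of their non-theorems fails in a finite frame of the corresponding kind~\cite{CZ97}. (A \emph{cluster} is a class of mutually accessible points.) Thus $\Val(W,\cL^\Diamond_W)$ always contains S4, contains S4.2 if the system is directed, and contains S4.3 if it is linear. Recall that S4.2 adds to S4 the axiom (.2), $\Diamond\Box p\to\Box\Diamond p$.

Call $W$ \emph{maximal} for $\Gamma$ if it satisfies $\Diamond\Box\sigma\to\Box\sigma$ for every $\sigma\in\Gamma$. The construction in the next lemma is that of \cite{Ham03,HL22}.

\begin{lemma}\label{max}\leavevmode
\begin{enumerate}
\item $\Sfive\subseteq\Val(W,\Gamma)$ if and only if $W$ is maximal for $\Gamma$.
\item If $\Gamma\subseteq\cL^\Diamond_W$ is countable and every increasing $\omega$-sequence of worlds has an upper bound, then some world above $W$ is maximal for $\Gamma$.
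\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formula $\Diamond\Box p\to\Box p$ belongs to S5. Conversely, if $W$ is maximal and $\sigma\in\Gamma$, then $\Box\sigma$ holds at all worlds above $W$ or at none. By induction, every subformula of a substitution instance is equivalent above $W$ to a member of $\Gamma$, and each $\Box$ has the meaning ``at all worlds above $W$.'' This is the semantics of a single cluster.

(2) List $\Gamma$ as $\sigma_0,\sigma_1,\dots$ and let $W_0=W$. Choose $W_{i+1}\ge W_i$ satisfying $\Box\sigma_i$ if possible, and otherwise let $W_{i+1}=W_i$. If an upper bound of this sequence satisfies $\Diamond\Box\sigma_i$, then so did $W_i$. Hence $\Box\sigma_i$ holds from $W_{i+1}$ on.
\end{proof}

\section{One tool for all the upper bounds}\label{tool}

We package the buttons, ratchets and dials of \cite{HL08,HLL15,HL22} in one definition. Fix $W$ and $\Gamma$, and consider only worlds above $W$.

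\begin{definition}
A \emph{panel} of size $n$ at $W$ consists of \emph{buttons} $b_1,\dots,b_n\in\Gamma$ and a \emph{dial} $d_0,d_1,\ldots\in\Gamma$. Each $b_i$ is false at $W$ and, once true, remains true in all larger worlds. No two of the $d_k$ hold at the same world. Writing $B(U)=\{i: U\models b_i\}$, we require:
\begin{itemize}
\item[$(*)$] for every world $U$, every $S$ with $B(U)\subseteq S\subseteq\{1,\dots,n\}$ and every $k$, some $U'\ge U$ has $B(U')=S$ and satisfies $d_k$.
\end{itemize}
A \emph{linear panel} is defined in the same way, except that each $B(U)$ must be an initial segment of $\{1,\dots,n\}$, and $(*)$ is required only for initial segments $S$.
\end{definition}

\begin{theorem}\label{upper}
The validities $\Val(W,\Gamma)$ are contained
\begin{enumerate}
\item in $\Stwo$, if $W$ has panels of every size;
\item in $\Sthree$, if $W$ has linear panels of every size;
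\item in $\Sfive$, if $W$ has a panel of size $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\varphi$ lie outside the theory in question. It fails at a point $r$ of a finite Kripke model $F$ that is directed, linear or a single cluster, according to the case. We may assume that all points are above $r$. List the clusters as $C_0,\dots,C_n$ so that $C_i<C_j$ implies $i<j$. Then $r\in C_0$, and $C_n$ is above all the others. Take a panel of size $n$, linear in case (2). For $S\subseteq\{1,\dots,n\}$ define
\[
\ell(S)=\begin{cases}\max(S\cup\{0\})&\text{if the clusters $C_i$, $i\in S$, form a chain,}\\ n&\text{otherwise.}\end{cases}
\]
Let $m=|F|$, and let $d(U)$ be the $k<m$ with $U\models d_k$, or $0$ if there is none. Choose surjections $e_i:m\to C_i$ with $e_0(d(W))=r$, and label each world by
\[
f(U)=e_{\ell(B(U))}(d(U)).
\]
Thus $f(W)=r$. We claim that the labels of the worlds above $U$ are exactly the points above $f(U)$.

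If $U\le U'$, then $B(U)\subseteq B(U')$. Either $B(U')$ indexes a chain, of which $B(U)$ indexes a subchain, or else $f(U')\in C_n$. In both cases $f(U)\le f(U')$.

Conversely, suppose that $f(U)\le e_j(k)$. Let $S=(B(U)\cup\{j\})\setminus\{0\}$, or $S=\{1,\dots,j\}$ in case (2). If $B(U)$ indexes a chain, then that chain lies at or below $C_j$, so $B(U)\subseteq S$ and $\ell(S)=j$. If not, then $f(U)\in C_n$, so $j=n=\ell(S)$. Now $(*)$ provides $U'\ge U$ with $f(U')=e_j(k)$, proving the claim.

The label $f(U)$ depends only on the truth values at $U$ of $b_1,\dots,b_n$ and $d_0,\dots,d_{m-1}$. So for each variable $p$, some Boolean combination $\psi_p$ of these holds at $U$ exactly when $p$ holds at $f(U)$. By the claim and induction, any modal formula holds at $f(U)$ exactly when its instance under $p\mapsto\psi_p$ holds at $U$. This instance of $\varphi$ therefore fails at $W$.
\end{proof}

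The existence of such a labeling is known. It follows from the unravelling in~\cite{HL08}, and for partial orders it goes back to work on Medvedev's logic~\cite{MSS79}. The saving here comes from the explicit formula for $\ell$.

\section{The six potentialist systems}\label{systems}

\subsection{The main theorem}

The table lists the systems, with the lower bound $\Lambda$ for each of the first five.
\begin{center}\small
\begin{tabular}{lll}
system & worlds & $\Lambda$\\ \hline
rank & $V_\alpha$, for $\alpha\in\Ord$ & S4.3\\
Grothendieck--Zermelo & $V_\kappa$, for $\kappa$ inaccessible & S4.3\\
transitive-set & transitive sets & S4.2\\
forcing & set-forcing extensions of a countable $M\models\ZFC$ & S4.2\\
countable-transitive-model & countable transitive models of $\ZFC$ & S4.2\\
countable-model & countable models of $\ZFC$ &
\end{tabular}
\end{center}
In the forcing system a world accesses its set-forcing extensions. In the others, $\le$ is the substructure relation. As in~\cite{HL22}, we assume a proper class of inaccessible cardinals for the second system, the consistency of $\ZFC$ for the fourth and sixth, and for the fifth that every real lies in a countable transitive model of $\ZFC$.

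\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item In each of the first five systems, every world $W$ satisfies
\[\Lambda\subseteq\Val(W,\cL^\Diamond_W)\subseteq\Val(W,\cL)\subseteq\Sfive.\]
\item In each of them, some world has $\Val(W,\cL)=\Lambda$ and some world has $\Val(W,\cL)=\Sfive$. For forcing, each assertion is for a suitable choice of $M$.
\item In the forcing and countable-transitive-model systems, every world has
\[\Val(W,\cL^\Diamond_W)=\Val(W,\cL_W)=\Stwo.\]
\item In the countable-model system, every world has $\Val(W,\cL)=\Sfive$ and
\[\Sfour\subseteq\Val(W,\cL^\Diamond_W)\subseteq\Val(W,\cL_W)\subsetneq\Stwo.\]
\end{enumerate}
\end{theorem}

Statements (1)--(3) are those of Hamkins and Linnebo, and (4) is the correction.

Part of the proof is immediate. In the first three systems, every set is included in a world. In the fifth, countably many worlds can be coded by one real, and a transitive model of $\ZFC$ containing that real includes them all. So in these four systems any countably many worlds have an upper bound, and the first two are linear. This gives the lower bound $\Lambda$. By lemma~\ref{max}, it also gives worlds validating S5 for $\cL$, and in the fifth system for any prescribed countable language.

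For (1)--(3), it remains to supply these two facts for forcing and to exhibit panels. By theorem~\ref{upper}, we need a parameter-free panel of size $0$ at every world, parameter-free panels of all sizes at some world (linear ones when $\Lambda=\Sthree$), and for (3) panels of all sizes, with parameters, at every world.

\subsection{Rank and Grothendieck--Zermelo potentialism}

The panels in this subsection and the next are variants of those in~\cite{HL22}.

\begin{lemma}\label{height}
In both systems, every world has a panel of size $0$ in $\cL$, and some world has linear panels of all sizes in $\cL$.
\end{lemma}

\begin{proof}
List the worlds in increasing order as $U_\alpha$, $\alpha\in\Ord$. A fixed formula defines in $U_\alpha$ a well-order of type $\alpha$: the ordinals in the first system, and the inaccessible cardinals in the second. Let
\[
b_i\text{ say that }\alpha\ge\omega^2\cdot i,\qquad d_k\text{ say that }\alpha=\lambda+k\text{ with $\lambda$ zero or a limit.}
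\]
These are first-order properties of the order. For $b_i$, say that in at least $i$ nonempty initial segments, counting the whole order, every point lies below a limit point.

If $B(U_\alpha)\subseteq\{1,\dots,j\}$, then passing to the index $\max(\alpha,\omega^2\cdot j)+\omega+k$ makes $d_k$ true and, among $b_1,\dots,b_n$, exactly $b_1,\dots,b_j$. So we have a linear panel at any $U_\alpha$ with $\alpha<\omega^2$, and for $n=0$ at every world.
\end{proof}

\subsection{Transitive-set potentialism}

\begin{lemma}
Every transitive set has a panel of size $0$ in $\cL$, and the world $\omega$ has panels of all sizes in $\cL$.
\end{lemma}

\begin{proof}
Use the dial of lemma~\ref{height}, applied to $\alpha=U\cap\Ord$. For $1\le i\le n$, let $b_i$ say that the set $\{i\}$ exists. This set has a $\Delta_0$ definition and is not an ordinal. The transitive set $U\cup(\alpha+\omega+k)\cup\{\{i\}:i\in S\}$ witnesses $(*)$.
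\end{proof}

\subsection{Forcing and countable-transitive-model potentialism}

Friedman, Fuchino and Sakai~\cite[\S5]{FFS} use as buttons the assertions that $\aleph_{i+2}^L$ injects into $P(\aleph_i^L)$; Rittberg~\cite{Rit10} has related ones. Spacing the cardinals suitably makes their idea work over any model.

\begin{lemma}\label{forcing}
Let $W$ be a world of either system. Compute in $W$ the cardinals $\theta_0=\omega$ and $\theta_i=(2^{\theta_{i-1}})^+$. For each $n$, there is a panel of size $n$ at $W$ in $\cL_W$ whose only parameters are $\theta_1,\dots,\theta_n$.
\end{lemma}

\begin{proof}
Let $b_i$ say that $\theta_i$ injects into $P(\theta_{i-1})$. This is false in $W$, and it persists upward because it is $\Sigma_1$. Work in any world $U\ge W$. Every ordinal below $\theta_i$ injects into $P(\theta_{i-1})$, since it did so in $W$. Hence
\begin{equation}\tag{$\dagger$}
\text{if $b_i$ is false, then }\theta_i=(2^{|\theta_{i-1}|})^+.
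\end{equation}

To push such a $b_i$ alone, let $\kappa=|\theta_{i-1}|$ and force with the partial functions from $\kappa^+$ to $\theta_i$ of size at most $\kappa$. Afterwards $|\theta_i|=\kappa^+\le 2^\kappa$, so $b_i$ holds. The forcing adds no $\kappa$-sequences of old sets, so it does not affect $b_j$ for $j<i$. By $(\dagger)$ and Hausdorff's formula, it has size $\theta_i^{\kappa}=\theta_i$. If $j>i$ and $b_j$ is false, this size is at most $|\theta_{j-1}|$. So $\theta_j$ remains a cardinal, and there are at most $2^{|\theta_{j-1}|}<\theta_j$ nice names for subsets of $\theta_{j-1}$. Thus $b_j$ stays false.

Let $\mu$ denote $|\theta_n|^+$ as computed in the current world, and let $d_k$ say that $2^\mu=\nu^{+k}$ for some limit cardinal $\nu$. To make this true, take a strong limit cardinal $\nu$ of cofinality greater than $2^\mu$, and add $\lambda=\nu^{+k}$ Cohen subsets of $\mu$. This forcing has antichains of size at most $2^\mu$, and $\lambda^{2^\mu}=\lambda$ by Hausdorff's formula. So it preserves all cardinals above $2^\mu$ and forces $2^\mu=\lambda$. It adds no $\theta_n$-sequences of old sets, so it changes neither $\mu$ nor any button. For $(*)$, push the required buttons one at a time and then set the dial.
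\end{proof}

For $n=0$ there are no parameters. The parameters can also be eliminated whenever one formula defines $W$ in all worlds above it. In the forcing system this happens for $W=M$ when $M\models V=L$. Among countable transitive models it happens for the minimal model, which every world defines as the least $L_\gamma$ satisfying $\ZFC$, or as $L$ if it has no such $L_\gamma$. We now have all the required panels.

The two remaining facts about forcing are proved as in~\cite{Ham03,HL08}. By the forcing theorem, $\Diamond$ is expressible in the language of set theory, uniformly in all worlds. Suppose that $U\models\Diamond\Box\sigma$, so that some $\mathbb P\in U$ forces $\Box\sigma$. Given any extension $U[H]$, take $G\subseteq\mathbb P$ generic over it. Then $U[H][G]=U[G][H]$ satisfies $\sigma$. So every instance of (.2) holds at every world, and S4.2 is valid.

Finally, any finitely many of the sentences $\Diamond\Box\sigma\to\Box\sigma$, for $\sigma\in\cL$, hold after finitely many steps of the construction in lemma~\ref{max}(2). By compactness, some countable $M\models\ZFC$ satisfies them all, and S5 is valid at this $M$. This completes the proof of statements (1)--(3) of theorem~\ref{main}.

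\subsection{Countable-model potentialism}\label{countable}

View a model of $\ZFC$ as a directed graph under its membership relation. It is acyclic, by foundation. The next lemma uses a Mostowski collapse with tags, as in~\cite{Ham13}, but only for finite graphs.

\begin{lemma}\label{extend}
Let $(A,E)$ be a countable acyclic directed graph and $T$ a consistent extension of $\ZFC$. Let $X\subseteq A$ be a set of vertices each having exactly one predecessor, these predecessors being distinct and outside $X$. Then $(A,E)$ is a substructure of a countable model of $T$ in which every member of $X$ is a singleton.
\end{lemma}

\begin{proof}
By compactness and the L\"owenheim--Skolem theorem, we may assume that $A$ is finite. Every model of $T$ has a transitive copy of $V_\omega$, so it suffices to embed $A$ suitably in $V_\omega$. Choose distinct integers $t_a>|A|$ as tags, and define recursively
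\[
j(a)=\{j(b):b\mathrel{E}a\}\cup\{t_a\},
\]
omitting $t_a$ when $a\in X$. Each $j(a)$ has at most $|A|$ elements, so it is not a tag. If $a\notin X$, then $j(a)$ is the only value containing $t_a$. The members of $X$ are therefore sent to singletons of distinct sets. So $j$ is injective, and $j(b)\in j(a)$ if and only if $b\mathrel{E}a$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}(4)]
Fix a world $W$, and let $a_i$ be its set $\{i\}$, for $i\ge1$. Let $b_i$ say that $a_i$ has at least two elements. Let $d_k$ be the parameter-free dial of lemma~\ref{forcing}; by that lemma $\ZFC+d_k$ is consistent. Given $U$, $S$ and $k$ as in $(*)$, adjoin to $U$ one new vertex, as an element of $a_i$ for each $i\in S$. Then apply lemma~\ref{extend} with $T=\ZFC+d_k$ and $X=\{a_i: 1\le i\le n,\ i\notin S\}$. This verifies $(*)$, so $\Val(W,\cL_W)\subseteq\Stwo$ and $\Val(W,\cL)\subseteq\Sfive$.

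By lemma~\ref{extend} with $X=\emptyset$, every sentence consistent with $\ZFC$ is possible at every world. So for $\sigma\in\cL$ the truth of $\Box\sigma$ does not depend on the world. Hence $W$ is maximal for $\cL$, and $\Val(W,\cL)=\Sfive$.

It remains to refute (.2) with parameters. Consider
\[
\sigma=\exists x\,(a_1\in x\in a_2),\qquad \tau=\exists y\,(a_2\in y\in a_1).
\]
In $W$ there is no membership path between $a_1=\{1\}$ and $a_2=\{2\}$ in either direction. Adjoining a witness for just one of $\sigma$ and $\tau$ therefore creates no cycle, and so each is possible at $W$ by lemma~\ref{extend}. Both are existential and persist upward, but together they contradict foundation. Thus $W$ satisfies $\Diamond\Box\sigma$ and $\Diamond\Box\neg\sigma$, and (.2) fails.
\end{proof}

The argument for S4.3 in~\cite{HL22} uses the fact that countable models are linearly preordered by embeddability. But those embeddings need not fix the parameters, and $\sigma$ and $\tau$ show that amalgamation fails. We do not determine $\Val(W,\cL_W)$ exactly.

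The union of an increasing sequence of worlds is acyclic, so lemmas~\ref{max} and~\ref{extend} also give, above every world, a world with $\Val(W,\cL^\Diamond)=\Sfive$. The further remark in~\cite{HL22} that every nonstandard world has this property still rests on~\cite{Ham13}.

\subsection{The maximality principles with parameters}

In the first three systems, Hamkins and Linnebo also determine when the bound S5 is attained with parameters. Their six characterizations admit a common proof.

\begin{theorem}
Let $W$ be a world of the rank, Grothendieck--Zermelo or transitive-set system, and let $n$ be $3$, $3$ or $2$, respectively.
\begin{enumerate}
\item $\Val(W,\cL_W)=\Sfive$ if and only if $W\prec_{\Sigma_n}V$.
\item $\Val(W,\cL^\Diamond_W)=\Sfive$ if and only if $W\prec V$, as schemes.
\end{enumerate}
In either case $W=V_\delta$ for some $\delta$.
\end{theorem}

\begin{proof}
By theorem~\ref{main} and lemma~\ref{max}, the left sides say that $W$ is maximal. Call $\sigma$ \emph{eventual} if there is a set $N$ such that $\sigma$ holds at every world that includes $N$ and contains the parameters of $\sigma$. Since every set is included in a world, this is equivalent to $W\models\Diamond\Box\sigma$.

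Being a world is a $\Pi_1$ property in the first two systems and $\Delta_0$ in the third, and satisfaction is $\Delta_1$. So ``$\sigma$ is eventual'' is $\Sigma_n$ for $\sigma\in\cL_W$, and it is first-order for each $\sigma\in\cL^\Diamond_W$. If $W$ has the stated elementarity and $\sigma$ is eventual, we can thus find a witness $N\in W$. Then $N\subseteq W$, so $W\models\Box\sigma$. Hence $W$ is maximal.

Conversely, suppose that $W$ is maximal for $\cL_W$, so that eventual assertions are true in $W$. If $W\prec_{\Sigma_k}V$, then $\Sigma_{k+1}$ assertions pass up from $W$ to $V$, so at each level we need only pass them down. A true $\Sigma_1$ or $\Sigma_2$ assertion holds in every transitive set containing its parameters and witnesses, and is therefore eventual. This gives first $W\prec_{\Sigma_1}V$ and then $W\prec_{\Sigma_2}V$. Since ``$a$ belongs to some $V_\alpha$'' is $\Sigma_2$, each $a\in W$ belongs to some $V_\alpha\in W$. So $W=V_\delta$ for some $\delta$.

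When $n=3$, let $\chi$ say that $\omega$ exists and that every set belongs to a set and is in bijection with an ordinal. This is a true $\Pi_2$ sentence, so it holds in $W$. If $V_\theta\models\chi$, then $\theta$ is an uncountable cardinal with $V_\theta=H_\theta$, and so $V_\theta\prec_{\Sigma_1}V$ by L\'evy absoluteness. A true $\Sigma_3$ assertion $\sigma$ holds in every such $V_\theta$ containing its parameters and witnesses. Therefore $\chi\to\sigma$ is eventual, and $W\models\sigma$. This proves (1).

For (2) we use the translation $\psi\mapsto\psi^\Diamond$ of~\cite{Lin13}, which replaces $\exists$ by $\Diamond\exists$ and $\forall$ by $\Box\forall$. Every world can be enlarged to contain any given set. So by induction, $\psi^\Diamond(\vec a)$ holds at a world containing $\vec a$ exactly when $\psi(\vec a)$ is true in $V$. If $\exists x\,\psi(x,\vec a)$ is true in $V$, with $\vec a\in W$, then $\exists x\,\psi^\Diamond(x,\vec a)$ is eventual. When $W$ is maximal for $\cL^\Diamond_W$, it therefore contains a witness. So $W\prec V$ by the Tarski--Vaught test.
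\end{proof}

By the reflection theorem, the rank and transitive-set systems have worlds as in (1). By reflection and compactness, it is consistent relative to $\ZFC$ that they have worlds as in (2). For Grothendieck--Zermelo potentialism, the theorem identifies these worlds as the $V_\kappa$ with $\kappa$ a $\Sigma_3$-reflecting or a reflecting cardinal, respectively.

\end{document}
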